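\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\breve{\mathcal{O}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
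\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oY}{\overline{Y}}

\begin{document}

\title[Extending torsors over an arbitrary discrete valuation ring]{Extending torsors on punctured spectra over an arbitrary discrete valuation ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ansch\"utz showed that parahoric torsors extend across the closed point of $\Spec(A_{\mathrm{inf}})$. We prove this extension theorem over every discrete valuation ring, allowing imperfect residue fields, for a class of rings that contains $A_{\mathrm{inf}}$ and the local rings of smooth relative curves. We also determine exactly which smooth affine group schemes have the extension property at residually separable points. For $A_{\mathrm{inf}}$ this gives a converse to Ansch\"utz's theorem, and in equal characteristic it extends his theorem to quasi-reductive groups. The proof does not use Serre's conjecture II.
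\end{abstract}

\maketitle

\section{Introduction}

Let $\cO$ be any discrete valuation ring, with uniformizer $\pi$, fraction field $E$ and residue field $k$. Let $\bO$ be its completed strict henselization. By a \emph{disc} we mean a local $\cO$-algebra $A$ in which $\pi$ is a non-zero divisor and for which
\[
V:=A/\pi
\]
is a valuation ring. The disc is \emph{regular} if $k$ is perfect or $V$ is a filtered colimit of smooth $k$-algebras. One example is $\cO[[z]]$. If $\cO$ is complete, $k$ is perfect of characteristic $p$, and $C$ is a perfect non-archimedean field with $k\subseteq \cO_C$, another is Fontaine's ring
\[
A_E:=W(\cO_C)\hat{\otimes}_{W(k)}\cO .
\]
A \emph{puncturing} is an open subset $U\subseteq\Spec(A)$ containing $\Spec(A[1/\pi])$ and the point $\eta:=\pi A$. If $V$ has rank one, the only proper puncturing is the punctured spectrum. We call a smooth affine $\cO$-group scheme $\cG$ \emph{pure over $A$} if every $\cG$-torsor on every puncturing extends to $\Spec(A)$.

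The main theorem of \cite{Ans} says that parahoric group schemes are pure over $A_E$. It follows that they are pure over $\cO[[z]]$ for $\cO$ as in the definition of $A_E$. Our first result removes all assumptions on $\cO$. Here $\cG$ is \emph{parahoric} if $\cG_{\bO}$ is the connected group scheme attached to a facet of the building of its reductive generic fiber, either as in \cite{BT} or in the more general axiomatic setting of \cite[1.8, 1.9]{Pra}.

\begin{theorem}[cf.\ Theorem \ref{thm:parahoric}]\label{thm:A}
A parahoric group scheme over any discrete valuation ring is pure over every regular disc.
\end{theorem}

By the N\'eron--Popescu theorem \cite[Tag 07GC]{SP} the following is a special case.

\begin{corollary}
Let $\cO\to A$ be a flat local homomorphism to a two-dimensional noetherian local ring, with $A/\pi$ geometrically regular over $k$. Then torsors under parahoric $\cO$-group schemes extend from the punctured spectrum to $\Spec(A)$.
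\end{corollary}

Our second result decides purity for an arbitrary smooth affine $\cG$, with generic fiber $G$. A \emph{model} is a smooth affine $\bO$-group scheme with generic fiber $G_{\bO[1/\pi]}$. We order models by inclusion of their groups of $\bO$-points. A model is \emph{solvable} if its special fiber is connected and solvable, and \emph{split} if that fiber is an iterated extension of copies of $\Ga$ and $\Gm$. An \emph{Iwahori model} is a maximal solvable model that contains a maximal split model. This definition does not refer to a building. Every reductive group has Iwahori models, and they are the usual ones whenever Bruhat--Tits theory applies, cf.\ Proposition \ref{prop:BT}.

\begin{theorem}[cf.\ Theorem \ref{thm:classification}]\label{thm:B}
For a smooth affine group scheme $\cG$ over any discrete valuation ring $\cO$ the following are equivalent.
\begin{enumerate}
\item[1)] $\cG$ is pure over every regular disc whose residue field is separable over $k$.
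\item[2)] $\cG$ is pure over $\bO[[z]]$.
\item[3)] There are an Iwahori model $\cI$, with special fiber $I$, and a smooth subgroup $J\subseteq I$ containing the maximal split solvable subgroup of $I$, such that $\cI(\bO)\cap\cG(\bO)$ is the preimage of $J$ in $\cI(\bO)$ and every morphism $\A^1\to I/J$ is constant.
\end{enumerate}
\end{theorem}

Condition 3) holds if $\cG_{\bO}$ contains an Iwahori model. For perfect $k$ it says exactly this, because $I$ is then split. For imperfect $k$ there are further groups satisfying 3), and for these the separability in 1) cannot be dropped in general, cf.\ Example \ref{ex}. For Fontaine's ring we obtain the following optimal form of Ansch\"utz's theorem. Recall that a smooth connected affine group is \emph{quasi-reductive} if it has no non-trivial normal split unipotent subgroup. In characteristic zero this means reductive.

\begin{corollary}\label{cor:C}
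Let $\cO$ be complete with perfect residue field of characteristic $p$, and let $C$ be algebraically closed. A smooth affine $\cO$-group scheme $\cG$ is pure over $A_E$ if and only if $\cG^\circ$ is a parahoric model of a quasi-reductive group in the sense of \cite{Lou}. In this case $\cG$ is pure over every disc.
\end{corollary}

Let us compare with earlier work. For perfect $k$, Kisin and Pappas \cite[Proposition 1.4.3]{KP} treated $\cO[[z]]$ and tamely ramified groups without $E_8$-factors; their method was extended to $E_8$ in \cite{GIL}. Ansch\"utz treated all parahorics, also for valuation rings of higher rank, and gave one non-parahoric counterexample. These proofs use cases of Serre's conjecture II. Pappas and Rapoport gave a proof avoiding it in the tame case \cite[Appendix]{PR2}, and passed to quasi-parahorics in \cite[Proposition 3.2.1]{PR3}. Richarz \cite{Ric} and Louren\c{c}o \cite{Lou} characterized parahorics, for perfect $k$, by ind-properness of the affine Grassmannian. Over imperfect fields, Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite[\S1.2]{BCS} proved an extension theorem for \emph{constant} quasi-reductive groups. Two of their results are inputs to our proof, cf.\ Theorem \ref{thm:BCS}.

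Following \cite{Ans}, we divide the problem into triviality of the torsor after inverting $\pi$ and a valuative criterion for the affine Grassmannian. For imperfect $k$, neither a bound on cohomological dimension nor ind-properness is available. We prove the first statement, over power series rings and for every $\cG$, by patching to a torsor on the projective line. This device is familiar from work on the Grothendieck--Serre conjecture, e.g.\ \cite{FP}. For the second we imitate two classical results with lattices in place of points of a proper variety: Borel's fixed point theorem, and Horrocks' theorem \cite{Hor} that the fixed locus of a connected unipotent group on a connected proper variety is connected. General discs, including $A_E$, are then reached by approximation. This reverses the direction of the deduction in \cite{Ans}.

One hypothesis remains. For imperfect $k$ we do not treat valuation rings $V$ that are not ind-smooth. Local uniformization would imply that every $V$ with residue field separable over $k$ is ind-smooth.

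\section{Notations}

We keep the notation of the introduction, and $\cG$ is any smooth affine $\cO$-group scheme. For a disc $A$ let $\cO_\eta$ be the $\pi$-adic completion of $A_\eta$. It is a discrete valuation ring with uniformizer $\pi$, and we put $\cE:=\cO_\eta[1/\pi]$.

We fix a closed embedding $\cG\subseteq\GL_n$ for which
\[
Y:=\GL_n/\cG
\]
is quasi-affine, cf.\ \cite[Proposition 1.3]{PR1}. This exists over any $\cO$. Indeed, by Chevalley's argument $\cG$ is the stabilizer of a vector in a representation of some $\GL_{n-1}\times\Gm$. The orbit is quasi-affine by Zariski's main theorem, and $\GL_n/(\GL_{n-1}\times\Gm)$ is affine. We also fix an equivariant immersion of $Y$ into a representation of $\GL_n$. Let $\oY$ be the closure of $Y$ and $y_1\in Y(\cO)$ the base point.

\emph{In Sections \ref{sec:torsors}--\ref{sec:limits} we assume $\cO=\bO$.} An \emph{unramified extension} of $\cO$ is then a complete discrete valuation ring $\cO'$ over $\cO$ with uniformizer $\pi$, whose residue field $k'$ is separable (not necessarily algebraic) over $k$. As $\cO$ is excellent, $\cO'$ and $\cO[[z]]$ are filtered colimits of smooth $\cO$-algebras $S$ by \cite[Tag 07GC]{SP}. We may take $S$ and $S/\pi$ to be domains, and each such $S$ has an $\cO$-point. Descending finitely many data to such an $S$ is called \emph{spreading out}.

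\section{Some commutative algebra over discs}

Let $A$ be a disc. Since $V$ injects into $\cO_\eta/\pi$, we have
\begin{equation}\label{eq:cart}
A=A[1/\pi]\times_{\cE}\cO_\eta .
\end{equation}
Hence $\Spec(A[1/\pi])$ is connected, and $H^0(U,\cO_U)=A$ for each puncturing $U$. For Witt vectors the next lemma is due to Kedlaya \cite[Theorem 2.7]{Ked}, cf.\ also \cite[Lemma 4.6]{BMS}.

\begin{lemma}\label{lem:free}
Let $M$ be a finite projective $A[1/\pi]$-module and let $L$ be an $\cO_\eta$-lattice in $M\otimes\cE$. Then $M$ has a basis whose image is a basis of $L$. In particular, vector bundles on puncturings are free.
\end{lemma}
\begin{proof}
First, a finitely generated $A$-submodule $Q$ of an $\cO_\eta$-module is finitely presented if $\pi^jQ=0$ for some $j$. Indeed, $\pi^{j-1}Q$ is a finitely generated torsion-free $V$-module, hence free over $V$ and finitely presented over $A$. So $Q[\pi^{j-1}]$ is finitely generated, and we conclude by induction on $j$.

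Write $M=eA[1/\pi]^m$ with $e$ idempotent, and let $d$ be the rank of $M$. After scaling we may assume $L\subseteq\cO_\eta^m$. Let $N\subseteq M$ be the preimage of $L$. By \eqref{eq:cart} we have $N\subseteq A^m$, so $N=eN'$, where $N'$ is the kernel of $e\colon A^m\to (M\otimes\cE)/L$. By the first paragraph $N'$ is finitely generated, and therefore so is $N$. As $N/\pi$ injects into $L/\pi$, it is free over $V$ of rank at most $d$. By Nakayama's lemma $N$ is generated by lifts of a basis of $N/\pi$. Since $N[1/\pi]=M$, there are exactly $d$ of these. They form a basis of $M$ and of $L$.

Apply this to a vector bundle on $U$. The resulting basis is a basis at each $\mathfrak p\in U$ containing $\pi$, by \eqref{eq:cart} for the disc $A_{\mathfrak p}$.
\end{proof}

The following is a variant of the argument of \cite[Th\'eor\`eme 6.13]{CTS}.

\begin{lemma}\label{lem:criterion}
Every $\cG$-torsor $\cP$ on a puncturing $U$ is the pullback of $\GL_n\to Y$ along some $y\in\oY(A)$ with $y(U)\subseteq Y$. For any such $y$, the torsor $\cP$ extends if and only if $y$ maps the closed point into $Y$. In particular, extendability can be checked after a local homomorphism of discs that is injective modulo $\pi$.
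\end{lemma}
\begin{proof}
A basis of the associated vector bundle gives a map $U\to Y$. This extends uniquely to $y\in\oY(A)$ because $H^0(U,\cO_U)=A$. If $y$ maps the closed point into $Y$, then $y\in Y(A)$ and $\cP$ extends. If $\cP$ extends, then so does the basis, and we get a point of $Y(A)$ which must be $y$.
\end{proof}

Let $R$ be a flat local $\cO$-algebra with $\pi\notin R^\times$. A \emph{lattice over $R$} is a submodule $L=gR^n\subseteq R[1/\pi]^n$ with $g\in\GL_n(R[1/\pi])$. We write $\Lambda$ for the standard lattice over any $R$. We call $L=g\Lambda$
\[
\text{\emph{admissible} if } g^{-1}y_1\in\oY(R),\qquad
\text{\emph{interior} if } g^{-1}y_1\in Y(R).
\]
Both notions are stable under $G(R[1/\pi])$. An interior lattice defines a $\cG$-torsor $Q_L$ over $R$, which is trivial if and only if $L\in G(R[1/\pi])\Lambda$. This is automatic if $R$ is strictly henselian.

By Lemma \ref{lem:free} and \eqref{eq:cart}, base change $L\mapsto L_\eta$ is a bijection from lattices over a disc $A$ to lattices over $\cO_\eta$. If $L_\eta$ is admissible, or fixed by an element of $G(E)$, then so is $L$. Consider the valuative criterion
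\begin{itemize}
\item[$(\mathrm V_A)$] every lattice $L$ over $A$ for which $L_\eta$ is interior is itself interior.
\end{itemize}
By Lemma \ref{lem:criterion}, $(\mathrm V_A)$ holds if and only if all torsors on puncturings that are trivial over $A[1/\pi]$ extend.

\section{Generalities on torsors}\label{sec:torsors}

Recall that now $\cO=\bO$, so $k$ is separably closed. Let $p$ be its characteristic exponent. We need two results of Bouthier, \v{C}esnavi\v{c}ius and Scavia.

\begin{theorem}[{\cite[Theorem 5.2.4 and \S1.2]{BCS}}]\label{thm:BCS}
Let $H$ be a smooth connected affine group over a field $K$.
\begin{enumerate}
\item[1)] If $H$ is quasi-reductive, every $H$-torsor on $\PP^1_K$ that is trivial at a $K$-point is induced from $\cO(1)$ by a cocharacter.
\item[2)] If $P\subseteq H$ is pseudo-parabolic and $V$ is a discrete valuation ring that is geometrically regular over $K$, then $(H/P)(V)=(H/P)(\mathrm{Frac}(V))$.
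\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:P1}
Let $H$ be any smooth affine $K$-group. An $H$-torsor on $\PP^1_K$ that is trivial at a $K$-point is trivial on the complement of each $K$-point. An $H$-torsor over $K$ that is trivial over $K((w))$ is trivial.
\end{corollary}
\begin{proof}
As $\PP^1$ is geometrically simply connected, we may assume in the first claim that $H$ is connected. Apply Theorem \ref{thm:BCS} to the quotient of $H$ by its split unipotent radical, and use that this radical has no non-trivial torsors over $\A^1$. For the second claim, which is due to Florence and Gille \cite{FG}, glue the constant torsor over $K[w^{-1}]$ to the trivial torsor over $K[[w]]$ and apply the first.
\end{proof}

\begin{lemma}\label{lem:globalize}
Let $H$ be a smooth affine $k$-group, $x\in\PP^1_k$ a closed point, and $F$ the completion of $k(\PP^1)$ at $x$. Let $Q$ be an $H$-torsor over $F$ such that the monodromy group of $Q/H^\circ$ is a $p$-group. Then $Q$ comes from a torsor on $\PP^1_k\setminus\{x\}$.
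\end{lemma}
\begin{proof}
By \cite[Proposition 3.5.3]{GGM} we may replace $F$ by the fraction field of the henselization at $x$.

Assume first that $k$ is algebraically closed. There is a finite subgroup $H_1\subseteq H(k)$ surjecting onto $\pi_0(H)$ \cite[Theorem 1.1]{Bri}. The absolute Galois group of $F$ and $\pi_1(\PP^1_k\setminus\{x\})$ have the same maximal pro-$p$ quotient \cite[Proposition 1.4.2]{Kat}, and it is a free pro-$p$ group. So the monodromy of $Q/H^\circ$ lifts to a homomorphism $\pi_1(\PP^1_k\setminus\{x\})\to H_1$. The induced $H$-torsor differs from $Q$ over $F$ by a torsor under a Galois twist of $H^\circ_F$. Such a twist is an extension of a reductive group by a split unipotent group. As $F$ has dimension at most $1$, that torsor is trivial by Steinberg's theorem \cite[III.2.3]{Ser}.

In general, choose a smooth affine model $H'$ of $\mathrm{Aut}(Q)$ over the henselization, by smoothening a flat one \cite[7.1/5]{BLR}. Both $Q$ and $H'$ descend to a Nisnevich neighborhood $C'$ of $x$, and $Q$ identifies the classifying stacks $BH$ and $BH'$ over $C'\setminus\{x\}$. Gluing $BH$ over $\PP^1_k\setminus\{x\}$ to $BH'$ over $C'$ gives a gerbe over $\PP^1_k$ with smooth affine automorphism groups. Its stack of sections is algebraic and locally of finite type over $k$ \cite[Theorem 1.2]{HR}. This stack is smooth, since obstructions lie in $H^2$ of a quasi-coherent sheaf on a relative curve. It is non-empty, since over $\overline k$ we may glue the torsor found above to the trivial $H'$-torsor. Hence it has a $k$-point. The corresponding $H'$-torsor is trivial over the henselization at $x$, which is strictly henselian. So the corresponding $H$-torsor restricts to $Q$.
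\end{proof}

\begin{proposition}\label{prop:generic}
Let $A$ be the completed local ring of $\PP^1_\cO$ at a closed point $x$, and let $\cP$ be a $\cG$-torsor on its punctured spectrum. If the $\pi_0(\cG_k)$-torsor induced by $\cP$ at $\eta$ has a $p$-group as monodromy group, then $\cP$ is trivial over $A[1/\pi]$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:globalize} the fiber of $\cP$ at $\eta$ comes from a torsor on the affine curve $\PP^1_k\setminus\{x\}$. As $\cG$ is smooth, this torsor lifts to a $\cG$-torsor $\cP'$ on the corresponding open subset of the $\pi$-adic completion of $\PP^1_\cO$. For the same reason $\cP$ and $\cP'$ are isomorphic over $\cO_\eta$.

Choose $y\in\oY(A)$ for $\cP$ as in Lemma \ref{lem:criterion}. Modulo each $\pi^j$, formal gluing at $x$ patches the $\GL_n$-torsor induced by $\cP'$ to the trivial one over $A/\pi^j$. It also patches the reduction $\cP'$ and the point $y$ to a section of the associated bundle with fiber $\oY$. By Grothendieck's existence theorem we get a $\GL_n$-torsor on $\PP^1_\cO$ with such a section.

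The locus where the section leaves $Y$ is closed, and meets the special fiber at most in $x$. So all its points specialize to $x$. Its preimage in $\Spec(A)$ is at most the closed point, hence the locus is contained in $\{x\}$. Thus $\cP$ is the pullback of a $\cG$-torsor on $\PP^1_\cO\setminus\{x\}$. This torsor is trivial along any $\cO$-point $\infty$ avoiding $x$. By Corollary \ref{cor:P1} it is trivial on $\PP^1_E\setminus\{\infty\}$, which receives $\Spec(A[1/\pi])$.
\end{proof}

A smooth connected unipotent group is \emph{wound} if it contains no $\Ga$.

\begin{lemma}\label{lem:wound}
Let $W$ be a wound unipotent $k$-group, $W'$ a smooth subgroup, and $X:=W/W'$. If every morphism $\A^1_k\to X$ is constant, then $X(k'((z)))=X(k'[[z]])$ for each separably closed field $k'$ that is separable over $k$. Conversely, this equality for $k'=k$ implies that every morphism $\A^1_k\to X$ is constant.
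\end{lemma}
\begin{proof}
The converse holds because $X$ is affine. A non-constant morphism from $\A^1$ over $k'$ specializes to one over $k$, so we may assume $k'=k$. A point $c\in X(k((z)))$ is a $W'$-torsor with a trivialization of the induced $W$-torsor. Extend the $W'$-torsor to $\PP^1_k\setminus\{0\}$ by Lemma \ref{lem:globalize}, and glue the induced $W$-torsor to the trivial one over $k[[z]]$. The result is trivial by Theorem \ref{thm:BCS}. Hence $c\in W(k[[z]])\,c'$ for a morphism $c'\colon\PP^1_k\setminus\{0\}\to X$, and $c'$ is constant.
\end{proof}

\section{Iwahori models}

We use the following standard facts.
\begin{itemize}
\item[(M1)] Let $X$ be smooth and affine over $\cO$, and let $R$ be a flat $\cO$-algebra. A function on $X_{R[1/\pi]}$ with values in $R$ on $X(\cO)$ extends to $X_R$, since $X(k)$ is schematically dense in $X_{R/\pi}$. In particular, an inequality $\cM\le\cM'$ of models comes from a homomorphism $\cM\to\cM'$. Also, a lattice over $R$ fixed by $\cM(\cO)$ is a representation of $\cM_R$. We call such a lattice \emph{$\cM$-fixed}.
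\item[(M2)] The stabilizer in $G(E)$ of a lattice over $\cO$ is the group of $\cO$-points of a model. For models $\cM,\cM'$ there is a model $\cM\cap\cM'$ with points $\cM(\cO')\cap\cM'(\cO')$ in each unramified extension $\cO'$. Both arise by smoothening a schematic closure \cite[7.1/5]{BLR}.
\item[(M3)] For a smooth subgroup $J\subseteq\cM_k$, the dilatation $\cM^J$ is a model \cite[3.2]{BLR}. For flat $R$, the group $\cM^J(R)$ is the preimage of $J(R/\pi)$ in $\cM(R)$. The special fiber of $\cM^J$ is an extension of $J$ by a vector group.
\item[(M4)] Let $\vol(\cM)\in\Z$ be the length of $\mathrm{Lie}(\cM)$ relative to $\mathrm{Lie}(\cG)$. Then $\vol(\cM^J)=\vol(\cM)-\dim(\cM_k/J)$. If $\cM\le\cM'$, then $\vol(\cM)\le\vol(\cM')$. If equality holds and $\cM'_k$ is connected, then $\cM\to\cM'$ is \'etale and surjective, so $\cM=\cM'$.
\end{itemize}

\begin{lemma}\label{lem:between}
If $\cM^{\{1\}}\le\cM'\le\cM$, then $\cM'=\cM^J$ for a smooth subgroup $J$.
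\end{lemma}
\begin{proof}
Since $\mathrm{Lie}(\cM^{\{1\}})=\pi\,\mathrm{Lie}(\cM)$, the complex $\cM^{\{1\}}_k\to\cM'_k\to\cM_k$ is exact on Lie algebras. So the kernel of the second map has the same Lie algebra as the smooth image of the first, and is therefore smooth. Hence $\cM'(\cO)$ surjects onto $J(k)$, where $J$ is the image of $\cM'_k$.
\end{proof}

\begin{theorem}[Borel--Tits]\label{thm:BoT}
Let $H$ be a smooth connected affine $k$-group, $B$ a maximal split solvable subgroup, and $B_u$ its unipotent radical.
\begin{enumerate}
\item[1)] The largest smooth connected subgroup $P$ normalizing $B_u$ is a minimal pseudo-parabolic subgroup, and it is solvable.
\item[2)] For $F/k$ separable, each split unipotent subgroup of $H_F$ is $H(F)$-conjugate to a subgroup of $(B_u)_F$.
\item[3)] If $H$ is solvable, then $P=H$, the subgroup $B$ is normal, and $H/B$ is wound unipotent.
\end{enumerate}
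\end{theorem}
\begin{proof}
For 1) and 2) see \cite[Proposition 3.5.8, Theorems C.2.5, C.3.8, C.3.12]{CGP}. A solvable $H$ has no proper pseudo-parabolic subgroup, so $P=H$. In $H/B_u$ the torus $B/B_u$ is a maximal split solvable subgroup. A non-zero weight on the Lie algebra would give a non-trivial split unipotent subgroup normalized by it, so it is central. By maximality $H/B$ contains neither $\Gm$ nor $\Ga$.
\end{proof}

Until the end of Proposition \ref{prop:normalizer}, let $\cB$ be a maximal split model. Let $\cN$ be its dilatation along the unipotent radical of $\cB_k$. If $\cM\ge\cB$, the image of $\cB_k$ lies in a maximal split solvable subgroup $B\subseteq\cM_k^\circ$. Since $\cM^B$ is split, maximality gives
\begin{equation}\label{eq:B}
\cB=\cM^B,\qquad \cN=\cM^{B_u}.
\end{equation}
Let $\Gamma$ be the group of $g\in G^\circ(E)$ that normalize $\cN$ and on which all characters of $G^\circ$ take values in $\cO^\times$. By \eqref{eq:B} and Theorem \ref{thm:BoT}, we have $\cM(\cO)\subseteq\Gamma$ for every solvable model $\cM\ge\cB$.

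\begin{lemma}\label{lem:bounded}
Each bounded subset $\Omega\subseteq\Gamma$ lies in $\cM(\cO)$ for some model $\cM\ge\cB$.
\end{lemma}
\begin{proof}
We may assume $\cB(\cO)\subseteq\Omega$. Let $W$ be an irreducible subquotient of the $G^\circ$-representation $E^n$, and let $D\subseteq\mathrm{End}(W)$ be the $\cO$-span of $\cN(\cO)$. As $\cN(\cO)$ is Zariski dense in $G^\circ$, we have $D[1/\pi]\cong M_m(\Delta)$ and $W\cong\Delta^m$ for a division algebra $\Delta$. Let $\cO_\Delta$ be its valuation ring. Then $D\supseteq\pi^cM_m(\cO_\Delta)$ for some $c$, and the $M_m(\cO_\Delta)$-stable lattices in $W$ are the $\mathfrak m_\Delta^j\cO_\Delta^m$. So the $D$-stable lattices of a given volume all lie in one lattice. The group $\Gamma$ permutes them, and their sum is a $\Gamma$-stable lattice in $W$.

Hence $\Gamma$ is block triangular with integral diagonal blocks in a suitable basis of $E^n$. After rescaling the blocks of this basis, $\Omega$ lies in $\GL_n(\cO)$. Now apply (M2).
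\end{proof}

\begin{proposition}\label{prop:normalizer}
There is a largest solvable model $\cI\ge\cB$. Let $R$ be an unramified extension or $\cO[[z]]$. Let $g\in G(R[1/\pi])$ be such that $\det\Ad(g)\in R^\times$ and conjugation by $g^{-1}$ extends to an endomorphism of $\cN_R$. Then there is $g_0\in G(E)$ with
\[
g_0^{-1}g,\ gg_0^{-1}\in\cI(R).
\]
\end{proposition}
\begin{proof}
We first make an observation. Let $\cM\ge\cB$, and let $P\subseteq\cM_k^\circ$ be as in Theorem \ref{thm:BoT}, so that $\cM^P\ge\cB$ is solvable. Let $X$ be smooth and affine over $\cO$ with connected special fiber, and let $h\colon X_E\to G$ satisfy
\[
1\in h(X(\cO))\subseteq\Gamma\cap\cM(\cO).
\]
Then $h\in\cM^P(X)$. Indeed, $h\in\cM(X)$ by (M1). By \eqref{eq:B} the points of $h(X(k))$ normalize $B_u$. As $X_k$ is smooth and connected, it maps into $P$.

By Lemma \ref{lem:bounded}, any two solvable models containing $\cB$ lie in a common $\cM$, and then in $\cM^P$ by the observation. So these models form a directed set. Their volumes are at most $\vol(\cB)+\dim G$ by \eqref{eq:B}. By (M4) there is a largest one.

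Spread out $g$, together with its two properties, to a smooth algebra $S$. For each $\cO$-point $\rho$ of $S$, the element $g(\rho)$ normalizes $\cN$ by (M4). Put $g_0:=g(\rho_0)$ for one such point, and let $h$ be $g_0^{-1}g$ or $gg_0^{-1}$. Since $h(\rho_0)=1$ and $S$ is a domain, $h$ takes values in $G^\circ$. Since $S[1/\pi]^\times=\pi^\Z S^\times$, all characters are units on $h$. So the $h(\rho)$ form a bounded subset of $\Gamma$. Lemma \ref{lem:bounded} and the observation give $h\in\cI(S)$.
\end{proof}

The models $\cI$ that arise in this way are exactly the Iwahori models.

Suppose that $G$ is connected reductive and that Bruhat--Tits theory is available for it in the sense of \cite{Pra}, e.g.\ that $G$ is quasi-split. Write $\cH_{\mathbf f}$ for the parahoric group scheme of a facet $\mathbf f$. We use the following facts \cite[1.5, 1.8, 1.9, 1.12]{Pra}, cf.\ \cite[4.6.33]{BT}.
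\begin{itemize}
\item[(B1)] Each model with connected special fiber lies in some $\cH_{\mathbf f}$.
\item[(B2)] The $\cH_{\mathbf c}$, for chambers $\mathbf c$ with $\mathbf f\subseteq\overline{\mathbf c}$, are the dilatations of $\cH_{\mathbf f}$ along the minimal pseudo-parabolic subgroups of its special fiber.
\item[(B3)] $G(E)$ is transitive on chambers. It is generated by the stabilizer of $\mathbf c$ and the $\cH_{\mathbf f}(\cO)$ with $\mathbf f\subseteq\overline{\mathbf c}$.
\item[(B4)] Let $Z$ be the centralizer of a maximal split torus whose apartment contains $\mathbf c$. The elements of $Z(E)$ on which all characters of $Z$ are units lie in a model with identity component $\cH_{\mathbf c}$.
\end{itemize}

\begin{proposition}\label{prop:BT}
If $G^\circ$ is reductive, Iwahori models exist. If $G$ is connected and Bruhat--Tits theory is available, they are the $\cH_{\mathbf c}$ for chambers $\mathbf c$.
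\end{proposition}
\begin{proof}
Apply (B1) over a finite extension of $E$ that splits $G^\circ$. There are finitely many conjugacy classes of parahorics there, and conjugation preserves volumes. So split models have bounded volume. They exist, e.g.\ $\cG^{\{1\}}$, and one of largest volume is maximal.

Let $\cI\ge\cB$ be an Iwahori model, and choose $\mathbf f$ with $\cI\le\cH_{\mathbf f}$. The observation in the last proof and (B2) give $\cI\le\cH_{\mathbf f}^P=\cH_{\mathbf c}$ for some $\mathbf c$. The latter is solvable, so equality holds. Finally, all chambers are conjugate.
\end{proof}

\section{Limits of lattices}\label{sec:limits}

Let $\cO'$ be an unramified extension. For a lattice $L$ over $\cO'[[z]]$ let $L_0$ be its fiber at $z=0$. We call $L_0$ the \emph{specialization} of $L_\eta$. An admissible $L$ is interior if and only if $L_0$ is.

Call a lattice over $\cO'$ or $\cO'[[z]]$ \emph{good} if, after replacing $\cO'$ by its completed strict henselization, it has the form $g\Lambda$ with $g$ a point of $G$ and $\det\Ad(g)$ a unit. Good lattices are interior. The units of $\cO'[[z]][1/\pi]$ are $\pi^\Z\cO'[[z]]^\times$. So for admissible $L$ we have
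\begin{equation}\label{eq:good}
L_0\text{ good}\iff L\text{ good}\iff L\text{ interior and }L_\eta\text{ good}.
\end{equation}

Let $\cM$ be any split model. We construct a retraction onto the $\cM$-fixed lattices. Dilate $\cM$ along the terms of a composition series of $\cM_k$, then do the same for $\cM^{\{1\}}$, and so on. This gives models
\[
\cM=\cM_0\ge\cM_1\ge\cdots
\]
and surjections $\chi_i$ from $\cM_{i,k}$ to $\Ga$ or $\Gm$, with split solvable kernel, such that $\cM_{i+1}$ is the dilatation of $\cM_i$ along $\ker\chi_i$. (If $\dim G=0$ there is nothing to construct.) The groups $\cM_i(\cO)$ shrink to $1$, so each lattice is $\cM_i$-fixed for large $i$.

Let $\cO_w$ be the completion of $\cO[w]_{(\pi)}$. Torsors under $\ker\chi_i$ over $k(w)$ are trivial, so we can choose $u_i\in\cM_i(\cO_w)$ whose reduction maps to $w^{-1}$ under $\chi_i$. For an $\cM_{i+1}$-fixed lattice $L$ over an unramified extension, put
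\[
r_i(L):=\text{the specialization of }u_iL\text{ at }w=0 .
\]
Let $m\in\cM_i(\cO)$, and let $c\in\cO$ lift $\chi_i(m)$. Let $\tau$ be the substitution $w^{-1}\mapsto w^{-1}+c$ in the case of $\Ga$, and $w^{-1}\mapsto cw^{-1}$ in the case of $\Gm$. Then $\tau(u_i)^{-1}mu_i$ lies in $\cM_{i+1}(\cO_w)$, so
\begin{equation}\label{eq:tau}
m\,u_iL=\tau(u_iL).
\end{equation}
As $\tau$ fixes the point $w=0$, the lattice $r_i(L)$ is $\cM_i$-fixed. If $L$ is already $\cM_i$-fixed, then $r_i(L)=L$. Hence
\[
r(L):=r_0r_1\cdots r_i(L)\qquad(i\gg0)
\]
is well defined for all $L$, and is $\cM$-fixed. The maps $r_i$ preserve admissibility and commute with extension of scalars.

Consider a property of admissible $\cM_i$-fixed lattices over unramified extensions. Call it \emph{locally constant} if its truth value is unchanged by extension of scalars and by specialization. The next lemma is our substitute for Horrocks' theorem.

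\begin{lemma}\label{lem:horrocks}
Assume that $\cM_k$ is unipotent. If $\Phi$ is a locally constant property of admissible $\cM_i$-fixed lattices, then $\Phi\circ r_i$ is a locally constant property of admissible $\cM_{i+1}$-fixed lattices.
\end{lemma}
\begin{proof}
Let $L$ be admissible and $\cM_{i+1}$-fixed over $A=\cO'[[z]]$. Then $M:=u_iL$ is an admissible lattice over the completion of $A[w]_{(\pi)}$, and it satisfies \eqref{eq:tau}.

Blow up $\Spec(A[w])$ repeatedly, each time along an $\cO'$-point where two components of the total transform of $\{zw=0\}$ meet. We call these points nodes. The total transform is a chain $D_0,\dots,D_{l+1}$. Here $D_0$ and $D_{l+1}$ are the strict transforms of $\{z=0\}$ and $\{w=0\}$. Each other $D_j$ is a projective line over $\cO'$ with a Laurent monomial in $z,w$ as coordinate.

We claim that after finitely many steps $M$ comes from a lattice over the local ring at the closed point of every node. Otherwise K\"onig's lemma gives an infinite chain of such local rings, each dominating the previous one, over none of which $M$ is defined. Modulo $\pi$ this is an infinite sequence of quadratic transforms of a two-dimensional regular local ring. The union of such a sequence is a valuation ring \cite[Lemma 12]{Abh}. So the union of our chain is a disc. By Lemma \ref{lem:free}, $M$ has a basis over this disc. That basis is defined at a finite stage, which is a contradiction.

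The local ring $R_j$ of the blow-up at the generic point of the special fiber of $D_j$ is a disc. Extend $M$ to $R_j$ and restrict it to $D_j$. This gives an admissible lattice $M_j$ over the completed local ring of $D_j$ at $(\pi)$, which is an unramified extension. By the claim, $M_j$ and $M_{j+1}$ have the same specialization at the node $D_j\cap D_{j+1}$. By construction
\[
M_0=u_iL_0,\qquad M_{l+1}=r_i(L_\eta).
\]
In particular, the common specialization of $M_0$ and $M_1$ is $r_i(L_0)$.

As $\cM_k$ is unipotent, each $\tau$ in \eqref{eq:tau} fixes $A$ and multiplies $w$ by $(1+cw)^{-1}$. For $j\ge1$ this factor is a unit of $R_j$ that restricts to $1$ on $D_j$. So $\tau$ preserves $R_j$ and acts trivially on $D_j$. By \eqref{eq:tau}, the lattices $M_1,\dots,M_{l+1}$ are $\cM_i$-fixed. Following the chain, we see that $\Phi$ has the same value on $r_i(L_0)$ and $r_i(L_\eta)$.
\end{proof}

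Next we describe the good fixed lattices. Suppose that $\cG$ contains a maximal split model $\cB$, with associated models $\cN$ and $\cI$. By Lemma \ref{lem:between} we have $\cI\cap\cG=\cI^J$, where $J$ contains the maximal split solvable subgroup of $\cI_k$. By Theorem \ref{thm:BoT},
\[
X:=\cI_k/J
\]
is a homogeneous space as in Lemma \ref{lem:wound}. Let $\cO'$ be an unramified extension with completed strict henselization $\cO''$. By (M2) and Galois descent, $h\mapsto h\Lambda$ induces a bijection
\begin{equation}\label{eq:orbit}
X(k')\cong\{\text{lattices over }\cO'\text{ whose extension to }\cO''\text{ lies in }\cI(\cO'')\Lambda\}.
\end{equation}
These lattices are good. They are $\cN$-fixed, because $\cI$ normalizes $\cN$.

\begin{lemma}\label{lem:fixed}
In this situation let $R$ be $\cO[[z]]$ or an unramified extension with separably closed residue field. Each good $\cN$-fixed lattice over $R$ can be written as
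\[
g_0h\Lambda=h'g_0\Lambda\qquad\text{with } g_0\in G(E),\ h,h'\in\cI(R).
\]
\end{lemma}
\begin{proof}
Write the lattice as $g\Lambda$ with $g\in G(R[1/\pi])$. By (M1), conjugation by $g^{-1}$ extends to a homomorphism $\cN_R\to\cG_R$. Put $H:=\cG_k^\circ$ and $F:=\mathrm{Frac}(R/\pi)$, and write $\cN=\cG^{B_u}$ as in \eqref{eq:B}. The image of $\cN_F$ is split unipotent, so it lies in $\gamma (B_u)_F\gamma^{-1}$ for some $\gamma\in H(F)$. We have $H(F)=H(R/\pi)P(F)$; for $R=\cO[[z]]$ this follows from Theorem \ref{thm:BCS}. As $P$ normalizes $B_u$, we may take $\gamma\in H(R/\pi)$.

Multiply $g$ on the right by a lift of $\gamma$ to $\cG(R)$. Then $\cN_{R/\pi}$ maps into $B_u$, because it does so generically. So $\cN_R$ maps into $\cN_R$, and Proposition \ref{prop:normalizer} applies.
\end{proof}

\begin{theorem}\label{thm:valuative}
If condition 3) of Theorem \ref{thm:B} holds, then $(\mathrm V_{\cO'[[z]]})$ holds for each unramified extension $\cO'$. Conversely, $(\mathrm V_{\cO[[z]]})$ implies condition 3).
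\end{theorem}
\begin{proof}
Assume 3), and form the retraction $r$ for $\cM=\cN$.

\emph{Step 1: goodness is a locally constant property of admissible $\cN$-fixed lattices.} Let $L$ be such a lattice over $A=\cO'[[z]]$. We may assume that $k'$ is separably closed. By \eqref{eq:good} it suffices to show that $L$ is interior if $L_\eta$ is good. By Lemma \ref{lem:fixed} there is $g_0\in G(E)$ such that $g_0^{-1}L_\eta$ corresponds under \eqref{eq:orbit} to a point of $X(k'((z)))$. By Lemma \ref{lem:wound} this point lies in $X(k'[[z]])$, so it lifts to some $h\in\cI(A)$. Then $L=g_0h\Lambda$ is interior.

\emph{Step 2.} Let $\Psi(L)$ be the property that $r(L)$ is good. By Step 1 and Lemma \ref{lem:horrocks}, it is locally constant on all admissible lattices. It holds for $\Lambda=r(\Lambda)$. Moreover, $\Psi(L)$ implies that $L$ is good. Indeed, if $r_i(L)$ is good, then $u_iL$ is good by \eqref{eq:good}, and hence so is $L$.

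\emph{Step 3: $\Psi$ is constant in connected smooth families.} Let $S$ be smooth over $\cO$ with $S/\pi$ a domain, and let $g\in G(S[1/\pi])$. We claim that $\Psi(g(\sigma)\Lambda)$ is independent of the point $\sigma\colon S\to\cO'$ with values in an unramified extension. The completion of $S\otimes\cO'$ along $\sigma$ is a ring $\cO'[[t_1,\dots,t_d]]$. Let $\cO_j$ be the completed localization at $(\pi)$ of its quotient $\cO'[[t_1,\dots,t_j]]$. The map
\[
\cO'[[t_1,\dots,t_j]]\to\cO_{j-1}[[t_j]]
\]
shows that the lattice over $\cO_{j-1}$ is a specialization of a scalar extension of the lattice over $\cO_j$. By flatness, the lattice over $\cO_d$ is a scalar extension of the one over the completion of $S_{(\pi)}$. The latter does not depend on $\sigma$, which proves the claim.

\emph{Step 4.} Let $L$ be a lattice over $\cO'[[z]]$ with $L_\eta$ interior. Over the completed strict henselization of $\cO_\eta$ we can write $L_\eta=g\Lambda$ with $g$ a point of $G$. Spread out $g$ to some $S$ and choose an $\cO$-point $\rho$ of $S$. After replacing $L$ by $g(\rho)^{-1}L$ we have $g(\rho)=1$. Step 3 gives $\Psi(L_\eta)$, hence $\Psi(L_0)$. So $L_0$ is good and $L$ is interior.

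For the converse assume $(\mathrm V_{\cO[[z]]})$. Let $\cM$ be any split model, with retraction $r$. By \eqref{eq:good} each $r_i$ preserves good lattices over $\cO$, so $r(\Lambda)=g\Lambda$ is good. This lattice is $\cM$-fixed, hence
\[
g^{-1}\cM g\le\cG,\qquad \vol(\cM)\le\vol(\cG).
\]
Taking $\cM$ of largest volume shows that $\cG$ contains a maximal split model. Thus $\cN$, $\cI$, $J$ and $X$ are defined.

Let $c\in X(k((z)))$, and let $L$ be the lattice over $A=\cO[[z]]$ such that $L_\eta$ corresponds to $c$ under \eqref{eq:orbit}. It is $\cN$-fixed, and it is good by assumption. By Lemma \ref{lem:fixed} we have $L=h'g_0\Lambda$ with $h'\in\cI(A)$ and $g_0\in G(E)$. So $g_0\Lambda$ lies in $\cI(\cO'')\Lambda$ for some unramified extension $\cO''$. Spreading out and passing to an $\cO$-point gives $g_0\Lambda\in\cI(\cO)\Lambda$. Hence $L\in\cI(A)\Lambda$ and $c\in X(k[[z]])$. Lemma \ref{lem:wound} now gives condition 3).
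\end{proof}

\begin{corollary}\label{cor:transitive}
Let $\cG$ be parahoric and let $\cO'$ be any unramified extension. Then every interior lattice $L$ over $\cO'$ lies in $G(\cO'[1/\pi])\Lambda$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:BT}, $\cG$ contains an Iwahori model $\cI$. Interior lattices are good because $\det\Ad=1$. Form $r$ for $\cM=\cN$. By Theorem \ref{thm:valuative} the $r_i$ preserve interior lattices. By Lemma \ref{lem:fixed} and $\cI\le\cG$ we get $r(L)\in G(E)\Lambda$, so $Q_{r(L)}$ is trivial.

It remains to see that triviality of $Q_{r_i(L)}$ implies that of $Q_L$, for $L$ interior and $\cM_{i+1}$-fixed. The extension of $u_iL$ defines a torsor over $\cO'[[w]]$ with fiber $Q_{r_i(L)}$ at $w=0$. It is trivial by Hensel's lemma, and it agrees with $Q_L$ over $k'((w))$. By Corollary \ref{cor:P1}, $Q_L$ is trivial over $k'$, hence over $\cO'$.
\end{proof}

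\section{Extending torsors to $\Spec(A)$}

We first reduce general discs to the rings of Proposition \ref{prop:generic}.

\begin{proposition}\label{prop:reduction}
Let $\cO$ be arbitrary, and let $A$ be a regular disc over which $\cG$ is not pure.
\begin{enumerate}
\item[1)] If the residue field of $A$ is separable over $k$, then $\cG$ is not pure over $\bO[[z]]$.
\item[2)] In general, there is an unramified extension $\cO'$ of $\bO$ with separably closed residue field such that $\cG$ is not pure over the completed local ring of $\PP^1_{\cO'}$ at some closed point.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:criterion} we may replace $A$ by the $\pi$-adic completion of its strict henselization, and so assume $\cO=\bO$.

We may also assume that $V$ is ind-smooth. This needs an argument only for perfect $k$, and in characteristic zero it follows from resolution of singularities. In characteristic $p$, choose an extension of valuation rings $V\subseteq V'$ with $V'$ maximally complete and $\mathrm{Frac}(V')$ algebraically closed. Then $V'$ is ind-smooth over $k$ by de Jong's alterations \cite{dJ}. The cotangent complex $L_{V/k}$ is a flat module in degree zero \cite[6.5.8, 6.5.21]{GR}, and $\mathrm{Ext}^1_{V'}(N,V')=0$ for all torsion-free $V'$-modules $N$ \cite[Theorem 9]{Mat}. So there is no obstruction to lifting $V\to V'$ to a map $A\to W(V')\hat\otimes_{W(k)}\cO$, and we replace $A$ by the target.

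Call a point of $\oY$ over a disc \emph{bad} if it maps $\eta$ and the locus $\pi\ne0$ into $Y$, but not the closed point. By Lemma \ref{lem:criterion}, purity means that there is no bad point. Let $y\in\oY(A)$ be bad, and let $f_1,\dots,f_q$ generate the ideal of $\oY\setminus Y$. Then $y$ lifts, for some $c$, to an $A$-point of
\[
Y':=\Big\{\sum a_if_i=\pi^c\Big\}\subseteq\oY\times\A^q .
\]
This affine scheme has smooth generic fiber, which maps into $Y$. By Elkik's lemma \cite[Lemme 1]{Elk} there is $m\ge1$ such that $Y'(A')$ and $Y'(A'/\pi^m)$ have the same image in $Y'(A'/\pi)$, for every flat $\pi$-adically complete $\cO$-algebra $A'$.

As $A$ is flat and $V$ is ind-smooth, $A/\pi^m$ is ind-smooth over $\cO/\pi^m$ \cite[Tag 07CM]{SP}. So our point of $Y'(A/\pi^m)$ comes from a smooth $\cO/\pi^m$-algebra $S_m$. Let $(S,\mathfrak n)$ be the local ring of $S_m/\pi$ at the image of the closed point. All $f_i$ lie in $\mathfrak n$, and one of them, say $f$, is non-zero in $S$.

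It suffices to find a disc $A'$ of the required form and a $k$-homomorphism $S_m/\pi\to A'/\pi$ that sends all $f_i$ into the maximal ideal and does not kill $f$. Indeed, this map lifts to $S_m\to A'/\pi^m$ by smoothness, and Elkik's lemma then gives a bad point over $A'$.

In case 1) the field $S/\mathfrak n$ is separable over $k$, so the closure of $\mathfrak n$ in $\Spec(S_m/\pi)$ contains a $k$-point. The completed local ring there is a power series ring in which $f\ne0$. Restricting to a general line gives the required map to $k[[z]]$.

In case 2) let $\kappa$ be the residue field of $V$. As $V$ is ind-smooth, the Jacobi--Zariski sequences give injections
\[
H_1(L_{(S/\mathfrak n)/k})\otimes\kappa\hookrightarrow H_1(L_{\kappa/k})\hookrightarrow\mathfrak m_V/\mathfrak m_V^2 .
\]
The last space has dimension at most $1$. Hence so does the kernel $H_1(L_{(S/\mathfrak n)/k})$ of $\mathfrak n/\mathfrak n^2\to\Omega_{S/k}/\mathfrak n$. By prime avoidance we can complete $f$ to a system of parameters $f,t_2,\dots,t_d$ of $S$ such that $dt_2,\dots,dt_d$ are independent in $\Omega_{S/k}/\mathfrak n$. Then $S':=S/(t_2,\dots,t_d)$ is the local ring of a smooth $k$-scheme at a point of codimension one, and $f\ne0$ in $S'$.

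So $S'$ is essentially \'etale over the local ring of some $\A^{e+1}_k$ at the generic point of a hypersurface. This hypersurface dominates $\A^e_k$ under some coordinate projection. Let $\cO'$ be the completed strict henselization of $\A^e_\cO$ at $(\pi)$. The hypersurface gives a closed point of $\A^1_{k'}$. The completed local ring there is strictly henselian, so it receives an injective local map from $S'$.
\end{proof}

\begin{theorem}\label{thm:classification}
The three conditions of Theorem \ref{thm:B} are equivalent to each other and to $(\mathrm V_{\bO[[z]]})$.
\end{theorem}
\begin{proof}
Conditions 1) and 2) are equivalent by Proposition \ref{prop:reduction}. Condition 3) is equivalent to $(\mathrm V_{\bO[[z]]})$ by Theorem \ref{thm:valuative}, and 2) implies $(\mathrm V_{\bO[[z]]})$.

Assume $(\mathrm V_{\bO[[z]]})$, and let $\cP$ be a torsor on the punctured spectrum of $\bO[[z]]$. By Lemma \ref{lem:criterion} we may pull back along $z\mapsto z^e$. For suitable $e$ this removes the tame ramification of the torsor of components at $\eta$, whose monodromy group then is a $p$-group. By Proposition \ref{prop:generic} the pullback is trivial after inverting $\pi$. So it extends.
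\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By \cite[Th\'eor\`eme 1.3]{Lou}, the condition on $\cG^\circ$ holds if and only if the perfect affine Grassmannian $\mathrm{Gr}_\cG$, which is always ind-quasi-projective, is ind-projective. For a perfect valuation ring $V$ over $k$ put $A(V):=W(V)\hat\otimes_{W(k)}\cO$. The points of $\mathrm{Gr}_\cG(V)$ are the interior lattices over $A(V)$. So ind-projectivity means that $(\mathrm V_{A(V)})$ holds for all such $V$.

Purity over all discs therefore implies both ind-projectivity and purity over $A_E$. Each of these implies $(\mathrm V_{A_E})$. For a pseudo-uniformizer $\varpi\in\cO_C$ the map $\bO[[z]]\to A_E$, $z\mapsto[\varpi]$, is local and injective modulo $\pi$. So $(\mathrm V_{A_E})$ implies $(\mathrm V_{\bO[[z]]})$ by Lemma \ref{lem:criterion}. As $k$ is perfect, this implies purity over all discs by Theorem \ref{thm:classification}.
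\end{proof}

For parahoric group schemes no assumption on the residue field of $A$ is needed.

\begin{theorem}\label{thm:parahoric}
If $\cG$ is parahoric, then $\cG$ is pure over every regular disc.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:reduction} we may assume that $\cO=\bO$ and that $A$ is a completed local ring of $\PP^1_{\cO'}$ as in that statement. The special fiber of $\cG$ is connected. By Proposition \ref{prop:generic}, applied over $\cO'$, it remains to prove $(\mathrm V_A)$. Choose a chamber $\mathbf c$ with $\cI:=\cH_{\mathbf c}\le\cG$. The ring $\cO_\eta$ is an unramified extension of $\cO$. By Corollary \ref{cor:transitive} it suffices to show that
\[
\Sigma:=G(A[1/\pi])\,\cI(\cO_\eta)
\]
is all of $G(\cE)$.

Let $\mathbf f\subseteq\overline{\mathbf c}$. Then $\cI=\cH_{\mathbf f}^P$ with $P$ pseudo-parabolic, by (B2). The ring $A$ is strictly henselian and $A/\pi$ is geometrically regular over $k$. So Theorem \ref{thm:BCS} gives
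\[
\cH_{\mathbf f}(\cO_\eta)=\cH_{\mathbf f}(A)\,\cI(\cO_\eta).
\]
Hence $\Sigma$ is stable under right multiplication by $\cH_{\mathbf f}(\cO_\eta)$. It is also stable under right multiplication by the stabilizer of $\mathbf c$ in $G(E)$, which normalizes $\cI$. By (B3), it is stable under right multiplication by the group $\Theta$ generated by $G(E)$ and $\cI(\cO_\eta)$. We show that $\Theta=G(\cE)$.

Let $Z$ be as in (B4), and let $ZU^\pm$ be opposite minimal parabolic subgroups. Since $U^-ZU^+$ is open and $G(\cE)$ is Zariski dense, $G(\cE)$ is generated by $Z(\cE)$ and $U^\pm(\cE)$. Each element of $U^\pm(\cE)$ can be contracted into the open subgroup $\cI(\cO_\eta)$ by conjugation with $Z(E)$. So it lies in $\Theta$.

Finally let $g\in Z(\cE)$, and spread it out to a smooth algebra $S$. After multiplying by an element of $Z(E)$ we have $g(\rho)=1$ for an $\cO$-point $\rho$ of $S$. Then all characters of $Z$ are units on $g$. By (B4), (M1) and the connectedness of $\Spec(S/\pi)$, we get $g\in\cI(S)$. Hence $g\in\Theta$.
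\end{proof}

We end by showing that Theorems \ref{thm:A} and \ref{thm:B} cannot be merged.

\begin{example}\label{ex}
Let $\cO=\bO$ have imperfect residue field, and let $a\in\cO$ lift an element $\bar a\in k\setminus k^p$. Let $\alpha^p+\pi\alpha=a$. Then $\cO[\alpha]$ is a discrete valuation ring with uniformizer $\pi$ and residue field $k(\bar a^{1/p})$. The Weil restriction
\[
\cI:=\mathrm{Res}_{\cO[\alpha]/\cO}\,\Gm
\]
is the parahoric model of a torus, and $\cI_k/\Gm$ is wound. By Theorem \ref{thm:B}, the dilatation $\cG:=\cI^{\Gm}$ is pure over $\cO[[z]]$, although it contains no Iwahori model.

Now let $A$ be the completion of $\cO[z]$ at $(\pi,z^p-a)$. Then
\[
G(A[1/\pi])=\pi^\Z A[\alpha]^\times,\qquad A[\alpha]/\pi=k(\bar a^{1/p})[[z-\bar a^{1/p}]].
\]
The reduction of $z-\alpha\in\cI(\cO_\eta)$ has valuation $1$. Reductions of elements of $\cG(\cO_\eta)$ lie in $\mathrm{Frac}(A/\pi)$, so their valuations are divisible by $p$. Hence $z-\alpha$ does not lie in $G(A[1/\pi])\,\cG(\cO_\eta)$. Thus $(\mathrm V_A)$ fails, and $\cG$ is not pure over the regular disc $A$.
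\end{example}

\end{document}
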